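\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Implicit cubic ODEs with hexagonal web of solutions\\ and an isolated triple root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify real and complex analytic germs of implicit cubic ODEs whose web of solutions is hexagonal and whose triple root is isolated. Neither the surface of the equation nor its criminant is assumed smooth, and no symmetry is assumed. The list consists of twelve polynomial equations and one family, built from solutions of the Chazy equation. This family has a modulus, and all its members but one have no infinitesimal symmetry. For a smooth surface, no hypothesis on the roots or on the criminant is needed. If the surface is singular and the triple root persists along a curve, functional moduli can occur.
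\end{abstract}

\section{Introduction}

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. An implicit ODE
\begin{equation}\label{ode}
F(x,y,p)=p^3+a(x,y)p^2+b(x,y)p+c(x,y)=0,\qquad p=dy/dx,
\end{equation}
with coefficients analytic near $0\in\mathbb K^2$, determines a surface $M=\{F=0\}$ in the space of 1-jets. The curve $\{F=F_p=0\}$ is the {\it criminant}, and its projection to the plane is the {\it discriminant curve}. We assume throughout that the discriminant of $F$ is not identically zero. Off the discriminant curve the complex solutions of (\ref{ode}) then form a 3-web. Two equations are {\it equivalent} if a germ of $\mathbb K$-analytic diffeomorphism of the plane maps one web to the other. A quadratic equation is regarded as a cubic one whose third family of solutions is $x=const$.

\begin{definition}
Equation (\ref{ode}) is hexagonal if, off the discriminant curve, its complex web is locally biholomorphic to three pencils of parallel lines.
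\end{definition}
This means that the Blaschke curvature vanishes \cite{BB}. For a real equation it can therefore be tested on any open set where the roots are real and distinct.

Suppose that (\ref{ode}) has a triple root at the origin. Taking a first integral of $3dy+a\,dx=0$ as the new $y$, we obtain
\begin{equation}\label{cub}
p^3+A(x,y)p+B(x,y)=0,\qquad A(0)=B(0)=0,\qquad \Delta:=4A^3+27B^2 .
\end{equation}

Agafonov \cite{A1} classified hexagonal equations under the assumptions that $M$ is smooth and that
\begin{equation}\label{reg}
{\rm rank}\,\bigl((x,y,p)\mapsto(F,F_p)\bigr)=2\quad\mbox{on the criminant.}
\end{equation}
The singular normal forms are $p^3+2xp+y=0$, $p^3+px-y=0$, $p^2=y$ and $p^2=x$. The generic ones among them were singled out in \cite{A3}. In \cite{A2} regularity was replaced by symmetry. That paper classifies the weighted homogeneous hexagonal webs, and also the webs having both a holomorphic Chern connection and an infinitesimal symmetry. It further shows that a symmetry exists at a triple root if the connection is holomorphic and the monodromy of the roots is $S_3$.

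At a triple root, (\ref{reg}) says that $(A,B)$ is a local diffeomorphism. We require only that this map be finite.

\begin{definition}
The triple root is isolated if there are no other points with a triple root in a complex neighborhood of the origin, that is, if the germs $A$ and $B$ are coprime.
\end{definition}
For such a hexagonal equation each complex branch of the discriminant curve is a solution (Section \ref{double}). We say that a branch has type $L$ (Legendrian) if it is tangent to the direction of the double root, and type $N$ if it is tangent to that of the simple root. An exponent indicates the multiplicity of the branch in $\Delta$.

\begin{example}{\rm
The Clairaut equations $p(p^2-xp+y)=0$ and $p^3+(y-xp)^2=0$ are dual to singular cubic curves, so they are hexagonal by the Graf--Sauer theorem \cite{BB}. They have isolated triple roots and singular surfaces. They are equivalent to forms 5 and 8 below.}
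\end{example}

\begin{example}{\rm
Polynomial solutions of the associativity equation give forms 1, 6 and 9 below \cite{A2,A4}. Only the first satisfies (\ref{reg}).}
\end{example}

\begin{example}\label{exch}{\rm
For each $\kappa=(\kappa_2,\kappa_3)\in\mathbb K^2$ there is a unique analytic germ $h$ with
\begin{equation}\label{h}
4(h^2)''=2xh'-3h,\qquad h=\frac{x^2}{48}\bigl(1+\kappa_2x^2+\kappa_3x^3+O(x^4)\bigr),
\end{equation}
and the equation
\begin{equation}\label{fam}
F^\kappa:=p\,(p-h)^2-y\Bigl(y-\frac12xp+\frac43hh'\Bigr)=0
\end{equation}
is hexagonal (Lemma \ref{chazy}). In terms of a variable $s$ with $dx/ds=4h(x)$, the function $\chi=x/2$ solves the Chazy equation $\chi'''=2\chi\chi''-3\chi'^2$ \cite{Ch}.}
\end{example}

\begin{theorem}\label{main}
A hexagonal equation (\ref{ode}) with an isolated triple root at the origin is equivalent either to an equation (\ref{fam}) with $\kappa\in\mathbb K^2$, or to one of the following twelve equations $p^3+Ap+B=0$:
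$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|l|l|l}
&A&B&\mbox{branches of }\Delta\\ \hline
1&2x&y&N\ \mbox{(cusp)}\\
2&-x&y&L\ \mbox{(cusp)}\\
3&y+\frac1{12}x^2&\frac1{108}x^3&L\,L\,N\\
4&y-\frac16x^2&-\frac13xy+\frac1{27}x^3&L\,N\,N\\
5&y-\frac16x^2&\frac13xy-\frac1{54}x^3&L^2L\\
6&y-\frac23x^2&-\frac23xy+\frac4{27}x^3&N^2N\\
7&y&-\frac13xy-\frac1{27}x^3&L\,N^2\\
8&-2xy-\frac19x^4&y^2+\frac49x^3y+\frac1{81}x^6&L^3L\\
9&4xy-\frac{16}9x^4&y^2-\frac{32}9x^3y+\frac{64}{81}x^6&N^3N\\
10&\frac52xy+\frac{125}{2304}x^4&y^2-\frac{175}{288}x^3y-\frac{8125}{165888}x^6&L\,N^3\\
11&xy+\frac1{36}x^4&y^2+\frac1{18}x^3y+\frac1{324}x^6&L\,L\,N^2\\
12&\frac52xy-\frac29x^4&y^2-\frac79x^3y+\frac4{81}x^6&L\,N^2N
\end{array}
$$
All these equations are hexagonal and have an isolated triple root. The only equivalences among them are those between $F^{(\kappa_2,\kappa_3)}$ and $F^{(\lambda^2\kappa_2,\lambda^3\kappa_3)}$, $\lambda\in\mathbb K^*$. For $\kappa\ne0$ equation (\ref{fam}) has no nonzero infinitesimal symmetry at the origin.
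\end{theorem}

Double roots are classified without any extra hypothesis in Proposition \ref{dbl}. For smooth surfaces the triple root need not be isolated either, so (\ref{reg}) can simply be deleted.

\begin{theorem}\label{smooth}
Suppose that a hexagonal equation (\ref{ode}) has a multiple root at the origin and that $M$ is smooth at the corresponding point. Then the equation is equivalent to exactly one of
$$
p^3+2xp+y=0,\quad p^3+px-y=0,\quad p^3=x,\quad p^3=y,\quad p^2=x,\quad p^2=y .
$$
\end{theorem}

Forms 1--12 and $F^0$ are weighted homogeneous, so as examples they fall under the classification of \cite{A2}. What is new is that they and the equations $F^\kappa$, $\kappa\neq0$, exhaust all germs with an isolated triple root.

The proof has three steps. A Newton polygon argument shows that the equation has a weighted homogeneous principal part, with only three possible systems of weights. The principal parts are then enumerated. Finally, Hartogs' theorem reduces the construction of a symmetry, or of an equivalence, to a neighborhood of one disc transverse to the discriminant curve, and on this disc there are no triple roots. The idea of using the dilation of the abelian first integrals to make the equation homogeneous comes from \cite{A2}. Unless stated otherwise, all objects below are complexified.

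\section{Normal forms for a double root}\label{double}

We first recall some classical facts \cite{BB}. Off the discriminant curve, let $p_1,p_2,p_3$ be the roots and put
\begin{equation}\label{eta}
\eta_1=\mu\,(p_2-p_3)(dy-p_1dx),
\end{equation}
with $\eta_2,\eta_3$ obtained by cyclic permutation. Then $\eta_1+\eta_2+\eta_3=0$. The web is hexagonal if and only if the $\eta_i$ are closed for some function $\mu\ne0$, which is then unique up to a constant factor. We write $\eta=(\eta_1,\eta_2,\eta_3)=du$, where $u$ is a local biholomorphism to the plane $u_1+u_2+u_3=0$. A {\it symmetry} is a holomorphic vector field whose flow preserves the web. The local symmetries are the infinitesimal translations and dilations of the $u$-plane. In particular they form a local system of rank 3 off the discriminant curve (see also \cite{He}).

For (\ref{cub}) write $p_j=\varepsilon^jz+\varepsilon^{-j}w$ with $\varepsilon=e^{2\pi i/3}$, so that $A=-3zw$ and $B=-z^3-w^3$. The $\eta_i$ are constant linear combinations of
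\begin{equation}\label{zw}
\mu(z\,dy+w^2dx),\qquad \mu(w\,dy+z^2dx),
\end{equation}
and the web is given by the equality of the cubes of these two forms. Their closedness amounts to the following version of the formula for the Chern connection in \cite{A2}:
\begin{equation}\label{mu}
\frac{\mu_x}{\mu}=-\frac{\Delta_x}{6\Delta}+\frac{2A(2AB_y-3BA_y)}{\Delta},\qquad
\frac{\mu_y}{\mu}=-\frac{\Delta_y}{3\Delta}-\frac{3(2AB_x-3BA_x)}{\Delta}.
\end{equation}

The next statement is essentially known; compare \cite{A1,A2,MP}.

\begin{proposition}\label{dbl}
Near a point with a double and a simple root, there are coordinates $\xi,\zeta$ in which the web consists of the lines $\xi=const$ and the solutions of $d\zeta^2=f(\xi,\zeta)\,d\xi^2$. Its curvature is a nonzero constant multiple of $(\log f)_{\xi\zeta}\,d\xi\wedge d\zeta$. It is hexagonal if and only if $f=\alpha(\xi)\beta(\zeta)$. In that case, up to a common constant factor,
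\begin{equation}\label{sep}
\eta_3=\sqrt\alpha\,d\xi,\qquad \eta_1-\eta_2=d\zeta/\sqrt\beta ,
\end{equation}
and the equation is equivalent to
$$
p^2=\pm x^ky^l\,(1+\sigma y^{l/2-1})^2,\qquad k+l\ge1,
$$
where $\sigma\in\{0,\pm1\}$, and $\sigma=0$ unless $l$ is even and $l\ge4$.
\end{proposition}
\begin{proof}
Let $\xi$ be a first integral of the foliation given by the simple root. Then remove the linear term of the quadratic factor in the same way as the quadratic term was removed in (\ref{cub}). The forms (\ref{eta}) become $g(d\zeta-\sqrt f\,d\xi)$, $-g(d\zeta+\sqrt f\,d\xi)$ and $2g\sqrt f\,d\xi$. They are closed if and only if $g_\xi=(g\sqrt f)_\zeta=0$. This gives the curvature, the separation of variables and (\ref{sep}).

Let $k$ and $l$ be the orders of $\alpha$ and $\beta$. Termwise integration shows that changes of $\xi$ and of $\zeta$ bring the forms (\ref{sep}) to constant multiples of $\xi^{k/2}d\xi$ and $\zeta^{-l/2}d\zeta$, unless $l$ is even and $l\ge4$. In that case one uses the usual normal form $\zeta^{l/2}(1+\sigma\zeta^{l/2-1})\partial_\zeta$ of a vector field on the line, up to a constant factor. A scaling of $\xi$ absorbs the constants up to sign.
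\end{proof}

The coordinates $\xi,\zeta$ depend holomorphically on parameters whenever the equation does. We list the consequences that will be needed at a smooth point of the reduced discriminant curve with a double root.

\smallskip\noindent
(D1) The web is hexagonal only if this curve is $\xi=const$ (type $N$) or $\zeta=const$ (type $L$). Conversely, if the curve is tangent to a direction of the web, then $f$ is a unit times a power of $\xi$ or of $\zeta$, and the curvature is holomorphic at the point.

\smallskip\noindent
(D2) In the hexagonal case, comparison of $\eta_3$ in (\ref{eta}) and (\ref{sep}) shows that $\mu\sqrt\beta$ is a unit.

\smallskip\noindent
(D3) In suitable coordinates, with constants $m$ and $\lambda\neq0$,
$$
\begin{array}{lll}
N^k:&u_3=m+\xi^{1+k/2},&u_1-u_2=\zeta;\\
L^k,\ k\mbox{ odd}:&u_3=\xi,&u_1-u_2=m+\zeta^{1-k/2};\\
L^2:&u_3=\xi,&u_1-u_2=\lambda\log\zeta .
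\end{array}
$$
(Additive constants in the other expressions are omitted.) In the first two cases we call the line $u_3=m$, respectively $u_1-u_2=m$, the {\it mirror} of the branch. The translations along the mirror and the dilations centered on it extend holomorphically across the branch. Across a branch $L^2$ all translations extend.

\section{Normal forms for an isolated triple root}

In this section (\ref{cub}) is hexagonal and $A,B$ are coprime. On the discriminant curve $A=-3r^2$ and $B=2r^3$, where $r$ is the double root and $-2r$ the simple one, and $r\ne0$ outside the origin. By (D1) each branch is a Puiseux series $y=y(x)$ with
\begin{equation}\label{slope}
y'=r\quad(\mbox{type }L)\qquad\mbox{or}\qquad y'=-2r\quad(\mbox{type }N).
\end{equation}
Hence $\Delta$ is a unit times $\Delta_L\Delta_N$, where $\Delta_L,\Delta_N$ are Weierstrass polynomials in $y$ collecting the branches of each type with their multiplicities. Let $n$ be the degree of $\Delta_L\Delta_N$ and $n_L$ that of $\Delta_L$. By (D2) the closed form $d\log(\mu\sqrt{\Delta_L})$ is holomorphic outside the origin, and so also at the origin. Thus we may take
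\begin{equation}\label{muL}
\mu=\mu_0\,\Delta_L^{-1/2},\qquad \mu_0\mbox{ holomorphic},\quad \mu_0(0)=1 .
\end{equation}

\subsection{The principal part}

Give $x$ the weight 1 and $y$ the weight $\rho$. Choose $\rho$ as large as possible subject to the condition that all monomials of $A$ have weight $\ge2\rho-2$ and all monomials of $B$ have weight $\ge3\rho-3$. Explicitly, $\rho$ is the least of the numbers $(i+2)/(2-j)$ for monomials $x^iy^j$ of $A$ with $j\le1$, and $(i+3)/(3-j)$ for monomials of $B$ with $j\le2$. It is finite because $y$ does not divide both $A$ and $B$, and $\rho>1$. Let $A_0$ and $B_0$ be the parts of $A$ and $B$ of weights $2\rho-2$ and $3\rho-3$. They are not both zero. We call $F_0=p^3+A_0p+B_0$ the {\it principal part} of $F$.

\begin{lemma}\label{newton}
After a scaling of $x$ and $y$ over $\mathbb K$, one of the following holds:
$$
\begin{array}{llll}
\rho=3/2,&n=2,&A_0=\alpha x,&B_0=y;\\
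\rho=2,&n=3,&A_0=y+\alpha'x^2,&B_0=\beta xy+\beta'x^3;\\
\rho=3,&n=4,&A_0=\alpha xy+\alpha'x^4,&B_0=y^2+\beta x^3y+\beta'x^6 .
\end{array}
$$
\end{lemma}
\begin{proof}
On a branch we have $y=y_0x^\sigma+\dots$ with $y_0\ne0$ and $\sigma>1$. By (\ref{slope}) the order of $A$ along the branch is exactly $2\sigma-2$. If $\sigma<\rho$, every monomial of $A$ has larger order along it. Hence $\sigma\ge\rho$ for all branches.

Choose an integer $e>0$ with $e\rho\in\mathbb Z$, and substitute $x=st^e$, $y=t^{e\rho}$. By what was just shown, $\Delta$ becomes a power of $t$ times a unit at $s=t=0$. The cubic
$$
P^3+t^{-2e(\rho-1)}A\,P+t^{-3e(\rho-1)}B
$$
has holomorphic coefficients, equal to $A_0(s,1)$ and $B_0(s,1)$ at $t=0$. Its discriminant is again a power of $t$ times a unit. So its roots are holomorphic in $(s,t^{1/6})$, and each difference of two roots is a power of $t^{1/6}$ times a unit. Since $(A_0,B_0)\not\equiv0$, some difference does not vanish identically on $t=0$, and is therefore a unit. Setting $s=t=0$ we get $(A_0,B_0)(0,1)\ne(0,0)$.

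Thus either $A_0$ contains a monomial $y^j$ with $j\rho=2\rho-2$, or $B_0$ contains one with $j\rho=3\rho-3$. This leaves the three listed cases. A scaling makes the coefficient of that monomial equal to 1.
\end{proof}

Put $E=x\partial_x+\rho y\partial_y$ and $\delta_t(x,y)=(tx,t^\rho y)$ for $t>0$. The pull-back $F_t$ of the equation by $\delta_t$ has coefficients $t^{2-2\rho}A\circ\delta_t$ and $t^{3-3\rho}B\circ\delta_t$. It tends to $F_0$ uniformly on compact sets as $t\to0$. We write $\Delta_t$ for its discriminant, and $\Delta_{L,t}=t^{-\rho n_L}\Delta_L\circ\delta_t$. Both have limits at $t=0$, of degrees $n$ and $n_L$ in $y$. By (\ref{muL}) the forms
\begin{equation}\label{omega}
\eta^t:=t^{-\omega}\delta_t^*\eta,\qquad \omega:=2\rho-1-\rho\, n_L/2,
\end{equation}
converge, off $\Delta_0=0$, to the forms $\eta^0$ given by (\ref{eta}) for $F_0$ and $\mu=\Delta_{L,0}^{-1/2}$. So $F_0$ is hexagonal and $\mathcal L_E\eta^0=\omega\eta^0$. Note that $\omega>0$ except when $n_L=n=3$, where $\omega=0$, and when $n_L=n=4$, where $\omega=-1$.

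\begin{lemma}\label{degen}
If $A_0,B_0$ have a common factor, then $\omega>0$ and $\Delta_{L,0}(1,y)$ has no root of multiplicity $\ge3$.
\end{lemma}
\begin{proof}
By Lemma \ref{newton} the common factor is not $x$, so $A_0(1,y)$ and $B_0(1,y)$ have a common root $y_0$. It is a root of $\Delta_0(1,y)$, so $\Delta$ has a branch $y=y_0x^\rho+o(x^\rho)$. On this branch $r=o(x^{\rho-1})$, and (\ref{slope}) gives $y_0=0$.

Let $k$ and $k_L$ be the multiplicities of $y$ in $\Delta_0$ and $\Delta_{L,0}$. If $y^2\nmid B_0$, then $k=2$. If $y^2\mid B_0$ and $A_0\ne0$, then $k=3$. In all cases $y^k$ divides $2A_0(B_0)_x-3B_0(A_0)_x$. Taking residues at $y=0$ in the second equation (\ref{mu}) for $F_0$, we find $k_L/2=k/3$. Since $1\le k\le4$, this gives $k=3$ and $k_L=2$. Hence $n_L\le n-1\le3$, and both claims follow.
\end{proof}

\begin{lemma}\label{list}
If $A_0,B_0$ are coprime, then $F_0$ is one of the forms 1--12 or the following form, whose branches are $L^3N$:
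\begin{equation}\label{13}
A_0=-\tfrac12xy+\tfrac5{2304}x^4,\qquad B_0=y^2-\tfrac1{288}x^3y-\tfrac1{165888}x^6 .
\end{equation}
These thirteen equations are hexagonal and have an isolated triple root.
\end{lemma}
\begin{proof}
Taking leading terms in (\ref{slope}), we see that at each root of $\Delta_0(1,y)$ the double root $r\ne0$ of $F_0(1,y,p)$ satisfies $\rho y=r$ (type $L$) or $\rho y=-2r$ (type $N$). Conversely, suppose these conditions hold. By (D1) the curvature of $F_0$ is then holomorphic outside the origin, hence everywhere. It is a $\delta_t$-invariant 2-form, so it vanishes. It remains to solve the conditions.

For $\rho=3/2$ the discriminant curve is $x=-3r^2/\alpha$, $y=2r^3$, with slope $-\alpha r$. So $\alpha=2$ or $\alpha=-1$, which gives forms 1 and 2.

For $\rho=3$ we have $\alpha\ne0$. Otherwise $r=\pm r_0$ at all points of the discriminant with $x=1$. The two roots of $B_0(1,y)=2r_0^3$ would lie in $\{r_0/3,-2r_0/3\}$, and those of $B_0(1,y)=-2r_0^3$ in the opposite set. The two sums of roots must be equal, which is impossible.

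Now set $x=1$ and introduce $s$ and $\nu$ by
$$
r=s/6,\quad \alpha'=\nu/12\quad(\rho=2);\qquad r=\alpha s/9,\quad \alpha'=\alpha^2\nu/27\quad(\rho=3).
$$
The relation $A_0=-3r^2$ gives $y=-(s^2+\nu)/12$, respectively $y=-\alpha(s^2+\nu)/27$. After this substitution $\Delta_0=27(B_0-2r^3)(B_0+2r^3)$. So the roots of $\Delta_0$ correspond, with multiplicities, to the roots $s_1,\dots,s_n\ne0$ of
$$
B_0-2r^3=-\tfrac1{108}\prod(s-s_i)\quad(\rho=2),\qquad B_0-2r^3=\tfrac{\alpha^2}{729}\prod(s-s_i)\quad(\rho=3).
$$
Since $B_0$ is even in $s$, we get $\sum1/s_i=0$, and for $\rho=3$ also $\sum s_i=2\alpha$. Thus $\nu$ and the $s_i$ determine $F_0$. For both values of $\rho$ the slope conditions read
$$
s^2+s+\nu=0\quad(L),\qquad s^2-2s+\nu=0\quad(N).
$$

If $\nu=0$, then $s_i=-1$ for type $L$ and $s_i=2$ for type $N$. So $\sum1/s_i=0$ forces $n=3$, $n_L=1$, which is form 7.

If $\nu\ne0$, then $\nu/s_i$ is the other root of the same quadratic. It equals $(-1\pm d_L)/2$ or $1\pm d_N/2$, where $d_L^2=1-4\nu$ and $d_N^2=4-4\nu$. Let $k$ and $l$ be the sums of these signs over the roots of types $L$ and $N$. We choose $d_L,d_N$ so that $k,l\ge0$. The condition $\sum1/s_i=0$ becomes
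$$
k\,d_L+l\,d_N=3n_L-2n,\qquad d_N^2-d_L^2=3,\qquad d_L^2\ne1,
$$
where $k\in\{n_L,n_L-2,\dots\}$ and $l\in\{n-n_L,n-n_L-2,\dots\}$. Going through these finitely many systems gives exactly the following solutions:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|l|c}
n&(n_L,k,l)&\nu&s_i\mbox{ of type }L&s_i\mbox{ of type }N&\mbox{form}\\ \hline
3&(2,0,1)&1&\varepsilon,\ \varepsilon^2&1&3\\
3&(1,1,0)&-2&1&1\pm\sqrt3&4\\
3&(3,1,0)&-2&-2,-2,1&&5\\
3&(0,0,1)&-8&&4,4,-2&6\\
4&(4,2,0)&-\frac34&-\frac32,-\frac32,-\frac32,\frac12&&8\\
4&(0,0,2)&-3&&3,3,3,-1&9\\
4&(1,1,3)&\frac{15}{64}&-\frac58&\frac{15}8,\frac{15}8,\frac{15}8&10\\
4&(2,0,2)&\frac34&\frac12(-1\pm i\sqrt2)&\frac32,\frac32&11\\
4&(1,1,1)&-\frac{24}{25}&\frac35&\frac{12}5,\frac{12}5,-\frac25&12\\
4&(3,3,1)&\frac{15}{64}&-\frac38,-\frac38,-\frac38&\frac18&(\ref{13})
\end{array}
$$
In every case all $s_i$ are nonzero, so $A_0$ and $B_0$ are coprime.
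\end{proof}

\subsection{The rigid cases}

Put
$$
P=\{|x|<2,\ |y|<2R\},\qquad Q=\{|x|<2,\ R<|y|<2R\},\qquad D=P\cap\{x=1\}.
$$
We take $R$ so large that all zeros of $\Delta_0$ with $|x|\le2$ satisfy $|y|<R$. Then $\Delta_t$ has no zeros in the closure of $Q$ for small $t$. By Hartogs' theorem, a function holomorphic near $Q\cup D$ extends to $P$.

\begin{lemma}\label{hartogs}
For small $t$, every symmetry of $F_t$ defined near $D$ extends to $P$. It therefore gives a symmetry of $F$ at the origin.
\end{lemma}
\begin{proof}
The symmetries form a local system on $Q$, and $Q$ retracts onto $Q\cap D$. So the field extends to $Q$, and then to $P$.
\end{proof}

We say that a vector field $X$ has weight $k$ if $[E,X]=kX$.

\begin{lemma}\label{lin}
Equation (\ref{cub}) is equivalent to $F_0$ in each of the following cases:\\
a) it has a symmetry $X=E+($terms of positive weight$)$;\\
b) it has a nonzero symmetry, $\rho\in\{2,3\}$, and $A_0,B_0$ are coprime.
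\end{lemma}
\begin{proof}
a) If $\mathbb K=\mathbb R$, replace $X$ by its real part. The operator ${\rm ad}\,E$ is invertible on fields of positive weight. So these terms can be removed, one weight after another, by changes of the form ${\rm id}+{}$(terms of positive weight). After finitely many steps $X-E$ vanishes to order 4. The eigenvalues $(1,\rho)$ lie in the Poincar\'e domain and have no resonances of order $\ge4$. By the Poincar\'e--Dulac theorem \cite{Ar}, the remainder is removed by an analytic change tangent to the identity to order 3. The total change $\varphi$ satisfies $\delta_t^{-1}\varphi\,\delta_t\to{\rm id}$. The transformed equation is $\delta_t$-invariant, so it equals $F_0$.

b) The part $X_k$ of lowest weight of the symmetry is a symmetry of $F_0$. On the local symmetries of $F_0$ the eigenvalues of ${\rm ad}\,E$ are $0$ and $-\omega$. Hence $k\le0$ if $\rho=2$, and $k\le1$ if $\rho=3$. By Lemma \ref{list}, the curve $\Delta_0=0$ contains two distinct curves $y=const\cdot x^\rho$. The polynomial $\det(X_k,E)$ vanishes on both and has weight $k+1+\rho<2\rho$, so it is zero. Thus $X_k=gE$ for some function $g$. Since $E$ and $gE$ are symmetries, $g$ is a first integral of each foliation of the web transverse to $E$. So $g$ is constant, and a) applies.
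\end{proof}

\begin{proposition}\label{pos}
If $\omega>0$ and $\Delta_{L,0}(1,y)$ has no root of multiplicity $\ge3$, then (\ref{cub}) is equivalent to $F_0$.
\end{proposition}
\begin{proof}
The distinct roots $y_j(t)$ of $\Delta_t(1,y)$ are Puiseux series in $t$. Choose $q=(1,y_*)\in Q\cap D$ so that, for all small $t>0$, the point $y_*$ is not collinear with two of them. This is possible because collinearity is a real analytic condition on a root of $t$, and for a general $y_*$ it does not hold identically. On $D$, formulas (\ref{eta}) and (\ref{muL}) give, uniformly in $t$,
\begin{equation}\label{est}
|\eta_i^t|\le const\cdot|\Delta_{L,t}(1,y)|^{-1/2}\,|dy| .
\end{equation}
By hypothesis, at most two roots of $\Delta_{L,t}$, counted with multiplicity, tend to the same point.

\smallskip\noindent$\bullet$ {\it All branches of type $L$ are simple.}
Otherwise there is a branch $L^2$. By (D3), the residue of $\eta_1-\eta_2$ along it is a nonzero constant. This constant is $t^\omega$ times the residue of $\eta^t_1-\eta^t_2$ on $D$, which is bounded by (\ref{est}). Letting $t\to0$ gives a contradiction.

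\smallskip\noindent$\bullet$ {\it Choice of $u$.}
Near $q$ put $u^t=t^{-\omega}\int_0^ts^{\omega-1}\eta^s(E)\,ds$. Then $u^t=t^{-\omega}u\circ\delta_t$, where $u$ is a primitive of $\eta$ along the curve $s\mapsto\delta_s(q)$. Moreover $u^t\to u^0:=\eta^0(E)/\omega$ as $t\to0$. Let $X$ be the dilation defined by $Xu=u$. Since $Eu^0=\omega u^0$, we have $\delta_t^*X\to E/\omega$ near $q$.

\smallskip\noindent$\bullet$ {\it All mirrors pass through $u=0$.}
Continue $u^t$ along the segment from $y_*$ to $y_j(t)$. Distances between distinct roots are bounded below by a power of $t$. So (\ref{est}) shows that the value of $u^t$ at the endpoint is $O(\log(1/t))$. The corresponding value of $u$ is $O(t^\omega\log(1/t))$, and tends to $0$. By (D3) this value lies on the mirror of the branch. The mirror does not depend on $t$, because the segment varies continuously and meets no other root. Hence the mirror contains $0$.

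\smallskip
By (D3), the field $\delta_t^*X$, continued along the segments, is holomorphic at all their endpoints. Loops around the endpoints along these segments generate the fundamental group of $D\setminus\{\Delta_t=0\}$, so the field extends to a neighborhood of $D$. By Lemma \ref{hartogs}, $X$ is holomorphic at the origin. The limit $\delta_t^*X\to E/\omega$ shows that $\omega X=E+{}$(terms of positive weight). Now apply Lemma \ref{lin}a).
\end{proof}

\begin{proposition}\label{neg}
If $\omega\le0$, then (\ref{cub}) is equivalent to $F_0$.
\end{proposition}
\begin{proof}
Here $n_L=n\in\{3,4\}$, and $A_0,B_0$ are coprime by Lemma \ref{degen}.

We claim that $F_x+pF_y\in(F,F_p)$. Near a point of the criminant, this inclusion means that there is a vector field tangent to $M$, lying in the contact planes, and not tangent to the fibers over the plane. This property does not depend on the coordinates. Outside the origin the quadratic factor of the equation can be written as $p^2=\beta(\zeta)$, and $\partial_\xi+p\partial_\zeta+\frac12\beta'\partial_p$ is such a field. The ideal $(F,F_p)$ is a complete intersection, so it has no embedded components. Hence the inclusion holds at the origin too.

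We obtain a field $\partial_x+p\partial_y+g\partial_p$ tangent to $M$ at the origin. Its flow identifies $M$ with the product of a disc and the curve $M\cap\{x=0\}$. By Lemma \ref{newton} this curve has a node if $n=3$ and an ordinary cusp if $n=4$. So $M$ is singular along a curve, with transverse type $p^2=\zeta^{n-1}$. Consequently the branches of $\Delta$ are $L^{n-1}L$.

For small $t$, join the two points of $D\cap\{\Delta_t=0\}$ by a path in $D$ and continue $u^t$ along it. If $n=3$, take the translation along the mirror of the simple branch. If $n=4$, take the dilation centered at a common point of the two mirrors, or the translation along them if they are parallel. By (D3) this symmetry is holomorphic at both points, and hence near $D$. Lemmas \ref{hartogs} and \ref{lin}b) finish the proof.
\end{proof}

\subsection{The exceptional case}

By Lemmas \ref{degen} and \ref{list}, the only case not covered by Propositions \ref{pos} and \ref{neg} is that of the principal part (\ref{13}). Here the branch $L^3$ can split. We have $\rho=3$ and $\omega=1/2$, and $F_t$, $\eta^t$ are holomorphic in the complex parameter $t$. Let $q_L,q_N\in D$ be the points of the two branches of $\Delta_0$. By Proposition \ref{dbl}, near $q_L$
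$$
\eta_3^t=d\xi,\qquad(\eta_1^t-\eta_2^t)^2=d\zeta^2/\beta_t(\zeta),\qquad\beta_0=4\zeta^3,
$$
with coordinates $\xi,\zeta$ and a function $\beta_t$ holomorphic in $t$. The next lemma is a special case of Kostov's theorem on versal deformations \cite{Ko}. We include a proof because we need the uniqueness.

\begin{lemma}\label{versal}
Let $\beta_t(\zeta)$ depend holomorphically on parameters $t$, with $\beta_0=4\zeta^3$. On each small disc centered at $\zeta=0$ and for small $t$, the equation
$$
\beta_t\,Z'^2=4Z^3-g_2Z-g_3
$$
has a unique solution $(Z(\zeta),g_2,g_3)$ close to $(\zeta,0,0)$. This solution is holomorphic in $t$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the Banach algebra of series $\sum a_j\zeta^j$ with $\sum|a_j|r^j<\infty$, where $r$ is the radius of the disc. Let $\mathcal A^1=\{Z:Z'\in\mathcal A\}$. The difference of the two sides is a polynomial map $\mathcal A^1\times\mathbb C^2\to\mathcal A$. At $t=0$ its differential at $(\zeta,0,0)$ sends $\zeta^j$ to $(8j-12)\zeta^{j+2}$, and $(g_2,g_3)$ to $g_2\zeta+g_3$. This is an isomorphism, so the implicit function theorem applies.
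\end{proof}

Thus, near $q_L$,
\begin{equation}\label{wp}
(\eta_1^t-\eta_2^t)^2=\frac{dZ^2}{4Z^3-g_2(t)Z-g_3(t)} .
\end{equation}
The uniqueness has the following consequence for two such small perturbations of $F_0$. Suppose that a map $\psi$ close to the identity satisfies $\psi^*\tilde\eta=\lambda^{1/2}\eta$ near $q_L$, with $\lambda$ close to 1. Then $\lambda\tilde Z\circ\psi$ is a function of $\zeta$ alone, and it solves the equation of Lemma \ref{versal} with constants $\lambda^j\tilde g_j$. Therefore
\begin{equation}\label{nat}
Z=\lambda\tilde Z\circ\psi,\qquad g_j=\lambda^j\tilde g_j\quad(j=2,3).
\end{equation}
For $\psi=\delta_\lambda$ this gives $g_j(\lambda t)=\lambda^jg_j(t)$. So $g_j(t)=t^jg_j(F)$ for some constants $g_j(F)$. They are real if $F$ is real, again by uniqueness. Also $g_j(F_\lambda)=\lambda^jg_j(F)$ for all $\lambda\ne0$.

\begin{proposition}\label{inv}
Two hexagonal equations $F,\tilde F$ with principal part (\ref{13}) are equivalent if and only if $g_j(F)=\lambda^jg_j(\tilde F)$, $j=2,3$, for some $\lambda\in\mathbb K^*$.
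\end{proposition}
\begin{proof}
{\it Necessity.} Let $\varphi=(\varphi_1,\varphi_2)$ be an equivalence. All branches of both discriminants satisfy $y=O(x^3)$, so $\varphi_2(x,0)=O(x^3)$. Hence $\delta_t^{-1}\varphi\,\delta_t$ tends to a map of the form $(\lambda x,\lambda'y+\lambda''x^3)$. This map preserves $F_0$, and so each of the two branches of $\Delta_0$. It must therefore be $\delta_\lambda$. After replacing $\tilde F$ by $\tilde F_\lambda$ we have $\delta_t^{-1}\varphi\,\delta_t\to{\rm id}$. Then $\varphi^*\tilde\eta$ is a constant multiple of $\eta$, and passing to the limit shows that the constant is 1. Now (\ref{nat}) gives $g_j(F)=g_j(\tilde F)$.

{\it Sufficiency.} We may assume $g_j(F)=g_j(\tilde F)$. For small $t>0$, call a local map $\varphi$ {\it admissible} if it is $O(t)$-close to the identity and $\varphi^*\tilde\eta^t=\eta^t$. Off $\Delta_0=0$, admissible maps are given by $\tilde u^t\circ\varphi=u^t+const$, where the primitives and the constant are chosen so that $\tilde u^t-u^t$ and the constant are $O(t)$. For small $t$ they can therefore be continued along all paths of bounded length in a fixed compact set disjoint from $\Delta_0=0$.

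Near $q_L$, identifying the coordinates $(\xi,Z)$ of the two equations gives an admissible map $\varphi_L$, by (\ref{wp}). By (\ref{nat}), the other admissible maps there are obtained by shifting $\xi$, that is, by translations parallel to $u_1-u_2=0$. Near $q_N$, identifying the coordinates of the model $N^1$ in (D3) gives an admissible map $\varphi_N$. It is unique up to translations parallel to a line $u_k=0$.

Continue $\varphi_L$ and $\varphi_N$ to the middle of a fixed path joining $q_L$ to $q_N$ in $D$. There they differ by a translation of size $O(t)$. The lines $u_1-u_2=0$ and $u_k=0$ are transverse for every $k$. So there is exactly one choice of $\varphi_L$ and $\varphi_N$ for which the two maps agree.

Remove small neighborhoods of $q_L$ and $q_N$ from $Q\cup D$. The fundamental group of what remains is generated by loops around these two neighborhoods, and along these loops the glued map is single-valued. So it continues to an admissible map $\varphi$ near $Q\cup D$. By Hartogs' theorem $\varphi$ extends to $P$, and by the maximum principle it remains $O(t)$-close to the identity. Hence it is biholomorphic on a slightly smaller bidisc. It maps the web of $F_t$ to that of $\tilde F_t$. It fixes the origin, which is the only point with a triple root. If the equations are real, then $\varphi$ is real by its uniqueness.
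\end{proof}

\begin{lemma}\label{chazy}
Problem (\ref{h}) has a unique analytic solution. Equation (\ref{fam}) is hexagonal and is equivalent to an equation (\ref{cub}) with principal part (\ref{13}). Its invariants are $g_2=c_2\kappa_2$ and $g_3=c_3\kappa_3$, where $c_2,c_3$ are nonzero real constants.
\end{lemma}
\begin{proof}
$\bullet$ {\it Existence of $h$.} Put $h=\frac{x^2}{48}\sqrt{1+H}$ and $\theta=x\,d/dx$. Then (\ref{h}) becomes
$$
(\theta-2)(\theta-3)H=12(2\theta+1)\bigl(\sqrt{1+H}-1-H/2\bigr),\qquad H=2\kappa_2x^2+2\kappa_3x^3+O(x^4).
$$
Equivalently, $H=2\kappa_2x^2+2\kappa_3x^3+T(\sqrt{1+H}-1-H/2)$, where $T$ multiplies $x^j$, $j\ge4$, by $12(2j+1)/((j-2)(j-3))$. This determines $H$ formally. The operator $T$ is bounded on power series converging absolutely for $|x|\le3$. So for small $\kappa$ the implicit function theorem gives a solution that converges there and is holomorphic in $\kappa$. The substitution $h(x)\mapsto t^{-2}h(tx)$ preserves the differential equation and replaces $\kappa$ by $(t^2\kappa_2,t^3\kappa_3)$. This gives convergence for all $\kappa$.

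\smallskip\noindent$\bullet$ {\it Hexagonality.} For any monic cubic $F$ and any function $m$, the three forms $m(dy-p\,dx)/F_p$, with $p=p_1,p_2,p_3$, sum to zero by Lagrange's identity (cf.\ \cite{He}). Put $G=F_x+pF_y$. Along a root, $p_y=-F_y/F_p$ and $p_x+pp_y=-G/F_p$. It follows that these forms are closed if and only if
$$
(m_x+pm_y)/m=\partial_p(G/F_p)\qquad\mbox{on }F=0 .
$$
Equation (\ref{h}) says that $(\frac43hh')'=\frac13xh'-\frac12h$. Using this, one checks for $F=F^\kappa$ the polynomial identity
$$
(p-h)\,G=\Bigl[\Bigl(\frac x4-\frac{2h'}3\Bigr)p-\frac y2\Bigr]F_p-\frac x4F .
$$
Hence on $F=0$
$$
\partial_p(G/F_p)=\frac{y-\frac12xp+\frac43hh'}{2(p-h)^2}=\frac p{2y},
$$
and $m=\sqrt y$ is an integrating factor.

\smallskip\noindent$\bullet$ {\it Invariants.} The change $y\mapsto-y+\frac23\int_0^xh\,dx$ brings (\ref{fam}) to the form (\ref{cub}). Substituting $h=x^2/48$ shows that the principal part is (\ref{13}), so the triple root is isolated. We have $(F^\kappa)_t=F^{(t^2\kappa_2,t^3\kappa_3)}$. By Lemma \ref{versal} with $\kappa$ as the parameter, $g_j(F^\kappa)$ is holomorphic near $\kappa=0$. It is weighted homogeneous of degree $j$, so $g_j=c_j\kappa_j$.

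If $c_j=0$, then by Proposition \ref{inv} some $F^\kappa$ with $\kappa\ne0$ is equivalent to $F^0$. Its surface then has a cuspidal edge, over a branch $L^3$. Completing the square, we write this surface as
$$
\bigl(y-\tfrac14xp+\tfrac23hh'\bigr)^2=p^3+f_2p^2+f_1p+f_0,\qquad f_2=\tfrac1{16}x^2-2h,\quad f_1=h^2-\tfrac13xhh' .
$$
A cuspidal edge forces the right-hand side to be a cube, so $f_2^2=3f_1$. But
$$
f_2^2-3f_1=-\frac{4\kappa_2x^6+3\kappa_3x^7}{2304}+O(x^8),
$$
which does not vanish for $\kappa\ne0$. Hence $c_2c_3\ne0$.
\end{proof}

\section{Proof of the classification theorems}

{\it Proof of Theorem \ref{main}.} Reduce the equation to (\ref{cub}) and normalize it by Lemma \ref{newton}. If Proposition \ref{pos} or \ref{neg} applies, the equation is equivalent to $F_0$. Then $F_0$ has an isolated triple root, so Lemma \ref{list} applies to it. It is not (\ref{13}), for which $\omega>0$ and $\Delta_{L,0}$ is a cube. Hence it is one of the forms 1--12.

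Otherwise $\omega>0$ and $\Delta_{L,0}(1,y)$ has a root of multiplicity $\ge3$. By Lemmas \ref{degen} and \ref{list}, $F_0$ is (\ref{13}). By Proposition \ref{inv} and Lemma \ref{chazy}, the equation is equivalent to $F^\kappa$ with $\kappa_j=g_j(F)/c_j$. The same two statements describe all equivalences within the family.

The listed equations are hexagonal with isolated triple root by Lemmas \ref{list} and \ref{chazy}. Forms 1--12 are distinguished from each other by the last column of the table. The numbers $n$ and $n_L$ are the multiplicities of $\Delta$ and $\Delta_L$ at the origin, so they are invariants. Only the family has $(n,n_L)=(4,3)$. Finally, if $F^\kappa$ has a nonzero symmetry, then it is equivalent to $F^0$ by Lemma \ref{lin}b), and so $\kappa=0$.\hfill$\Box$

\medskip\noindent
{\it Proof of Theorem \ref{smooth}.} For a double root, smoothness of $M$ means $k+l=1$ in Proposition \ref{dbl}. This gives $p^2=x$ or $p^2=y$. For a triple root it means $dB(0)\ne0$. If this root is isolated, then $\rho=3/2$ by Lemma \ref{newton}, and we get form 1 or form 2. The latter becomes $p^3+px-y=0$ under $x\mapsto-x$.

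If the triple root is not isolated, then $A=A_1B$ with $A_1$ analytic, and (\ref{mu}) gives
$$
d\log\mu=\frac1B\Bigl[-\frac{B_x}3\,dx+\Bigl(\frac{A_1B_x}9-\frac{2B_y}3\Bigr)dy\Bigr]+\mbox{(a holomorphic form)}.
$$
This form is closed, so its polar part is $\lambda\,dB/B$ with a constant $\lambda$, and $\mu$ is $B^\lambda$ times a unit. Comparing coefficients on $B=0$, we get $\lambda=-2/3$ if $B_x$ vanishes identically there, and $\lambda=-1/3$ otherwise.

We can take $z=B^{1/3}z_1$ and $w=B^{2/3}w_1$, with $z_1,w_1$ analytic over $\mathbb K$ and $z_1(0)\ne0$. The closed forms (\ref{zw}) then equal $B^{\lambda+1/3}\vartheta_1$ and $B^{\lambda+2/3}\vartheta_2$, where $\vartheta_1,\vartheta_2$ are analytic and independent at the origin. One of the two exponents is zero, so the corresponding form is the differential of a coordinate. The other exponent is $e=\pm1/3$. Termwise integration in $B$ shows that the other form is $d(B^{e+1}v)$ with $v(0)\ne0$. It is thus $\pm d(X^{e+1})$ for a second coordinate $X$. Equating the cubes of the two forms and rescaling, we obtain $p^3=x$ for $\lambda=-1/3$ and $p^3=y$ for $\lambda=-2/3$.

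The six equations are distinguished by the multiplicity of the root, by the smoothness of the reduced discriminant curve, and by whether this curve is tangent to the direction of the multiple root.\hfill$\Box$

\section{Concluding remarks}

\noindent$\bullet$ {\bf Curves of triple roots.} No list with finitely many parameters exists if the hypothesis of Theorem \ref{main} is omitted, as already observed in \cite{A1}. For a simple example, take a germ $g(y)$ with $g'(0)\ne0,-1$. The equation
$$
p\,(g'p-x)\bigl((1+g')p-x\bigr)=0
$$
is hexagonal, with $u_1=y$ and $u_2=g(y)-x^2/2$. It has a triple root along the line $x=0$, which $u$ maps to the graph of $g$. An equivalence changes $u$ only by a translation, a homothety and a permutation of the components. So $g$ is a functional modulus. We do not classify the equations that have both a curve of triple roots and a singular surface.

\smallskip\noindent$\bullet$ {\bf The modulus.} By (\ref{wp}), the generic equation (\ref{fam}) has a reduced discriminant with branches $L\,L\,L\,N$. Its modulus is the elliptic curve with invariants $g_2,g_3$. So even for a reduced discriminant, a hexagonal germ need not be weighted homogeneous.

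\smallskip\noindent$\bullet$ {\bf Smooth coefficients.} Theorems \ref{main} and \ref{smooth} are analytic. In the $C^\infty$ setting of \cite{A1} we can still show that (\ref{reg}) follows from the smoothness of $M$. At a double root this is immediate. At a triple root it is the following statement.

\begin{proposition}
Let $A,B$ in (\ref{cub}) be real and $C^\infty$, with $dB(0)\ne0$. Suppose that the set $\{\Delta<0\}$, where there are three real roots, accumulates at the origin, and that the web is hexagonal on it. Then $dA\wedge dB\ne0$ at the origin.
\end{proposition}
\begin{proof}
At a point with a double root close to the origin, $M$ is smooth. So in Proposition \ref{dbl} we have $df\ne0$. On the side $f>0$ we have $ff_{\xi\zeta}=f_\xi f_\zeta$, and hence $f_\xi f_\zeta=0$ on $f=0$. Thus the discriminant curve has slope $r$ or $-2r$ at such a point.

Complete $B$ to coordinates $(s,B)$. On $\{\Delta<0\}$ we have $A<0$ and $|B|<|A|^{3/2}$. So $A(s,0)<0$ for some arbitrarily small $s$. For these $s$ the equation $A(s,2r^3)=-3r^2$ has two small solutions $r_\pm=\pm r_0(1+o(1))$, where $r_0=\sqrt{-A(s,0)/3}$. They give two points of the discriminant curve, at which
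$$
dB/ds=-r_\pm A_s/(1+r_\pm A_B)=-r_\pm\bigl(A_s(0)+o(1)\bigr).
$$
The tangent lines at these points tend both to $\ker dB(0)$ and to $dy=0$. Hence $B_x(0)=0$, and we may take $s=x$. Then
$$
B_x+k_\pm r_\pm B_y=-r_\pm\bigl(A_s(0)+o(1)\bigr),\qquad k_\pm\in\{1,-2\}.
$$
The two points are at distance $O(r_0^3)$. Subtracting the two relations and dividing by $r_0$ gives $(k_++k_-)B_y(0)=-2A_s(0)+o(1)$. Since $|k_++k_-|\ge1$, we conclude that $A_s(0)\ne0$.
\end{proof}

\end{document}
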